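# A telescoping proof of the Bowman–Bradley formulas for $\zeta(3,\{1,3\}^n)$ and $\zeta(2,\{1,3\}^n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bowman and Bradley determined the generating function of the multiple polylogarithms of index $(3,1,3,\dots,1,3)$ and deduced evaluations of $\zeta(3,\{1,3\}^n)$ and $\zeta(2,\{1,3\}^n)$. Their proof rests on logarithmic connection formulas for the hypergeometric function. We prove the same results without any hypergeometric summation or connection formula. We insert a parameter $\varepsilon$ into the Broadhurst–Zagier factorization in such a way that both factors telescope at $x=1$. The first evaluation is then the derivative of an infinite product at $\varepsilon=0$, and the rest follows from duality and the constancy of Wronskians. Telescoping also gives Bowman and Bradley's results on alternating sums.

## 1. Introduction

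For positive integers $k_1,\dots,k_d$ put
$$
\zeta_x(k_1,\dots,k_d)=\sum_{m_1>\dots>m_d>0}\frac{x^{m_1}}{m_1^{k_1}\cdots m_d^{k_d}},\qquad \zeta=\zeta_1 .
$$
The empty index has value $1$, and $\{\cdots\}^n$ denotes $n$ repetitions. With $F$ the Gauss series and $\psi=\Gamma'/\Gamma$, let
$$
Y_1(x,z)=F(z,-z;1;x),\qquad Y_2(x,z)=(1-x)\,F(1+z,1-z;2;1-x),
$$
$$
G(z)=\tfrac14\{\psi(1+iz)+\psi(1-iz)-\psi(1+z)-\psi(1-z)\}=\sum_{m\ge1}\frac{mz^2}{m^4-z^4},
$$
$$
S(x,z)=\sum_{n\ge0}(-4)^nz^{4n+2}\,\zeta_x(3,\{1,3\}^n).
$$

The main results of Bowman and Bradley [5, Proposition 1, Theorems 1 and 2] are the following. Part (c) had been conjectured in [3, 4].

**Theorem A.** (a) *For $0\le x\le1$, $S(x,z)$ is entire in $z$, and*
$$
S(x,z)=G(z)Y_1(x,z)Y_1(x,iz)-\frac{Y_1(x,iz)Y_2(x,z)}{4Y_1(1,z)}+\frac{Y_1(x,z)Y_2(x,iz)}{4Y_1(1,iz)}
$$
*wherever the right side is defined, that is, for $0<x\le1$ and $z^4\notin\{1^4,2^4,\dots\}$.*

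(b) *For all $n\ge0$,*
$$
\zeta(3,\{1,3\}^n)=4^{-n}\sum_{k=0}^n(-1)^k\zeta(4k+3)\,\zeta(\{4\}^{n-k}).
$$

(c) *For all $n\ge0$,*
$$
\zeta(2,\{1,3\}^n)=4^{-n}\sum_{k=0}^n(-1)^k\zeta(\{4\}^{n-k})\Big\{(4k+1)\zeta(4k+2)-4\sum_{j=1}^k\zeta(4j-1)\zeta(4k-4j+3)\Big\}.
$$

*Here $\zeta(\{4\}^n)=2\cdot4^n\pi^{4n}/(4n+2)!$.*

### Previous work

To my knowledge, the only published proof of Theorem A is the original one. It uses:

1. a fourth-order differential equation for products of hypergeometric functions;
2. the logarithmic connection formula [1, 15.3.10], to show that the right side of (a) is a power series in $x$ with the correct first terms;
3. a symmetry of Jacobi polynomials, to remove the poles in $z$;
4. Gauss's summation theorem, to obtain (b);
5. the connection formulas [1, 15.3.10–11], to cancel logarithmic divergences at $x=1$ and obtain (c). The authors call this step "a delicate analysis" in their survey [6].

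Later papers on these indices take (b), or both (b) and (c), as input [2, 7]. The short proofs of Zhao [10] and Muneta [8] concern a different theorem of Bowman and Bradley, on inserting 2's into $\{3,1\}^n$.

### What is new

Our proof keeps a three-line version of item 1 and eliminates items 2–5. It rests on one identity, which I have not found in the literature.

For $w\in\mathbb C$ and $|\varepsilon|\le\frac14$ define
$$
P_m=\prod_{j=1}^m\Big(1+\frac{w}{j(j+2\varepsilon)}\Big),\qquad
f(x;w,\varepsilon)=1+\sum_{m\ge1}(P_m-P_{m-1})\,x^m .
$$
At $x=1$ the series telescopes:
$$
f(1;w,\varepsilon)=\prod_{m\ge1}\Big(1+\frac{w}{m(m+2\varepsilon)}\Big). \tag{1}
$$
For an index consisting of 1's and 3's, let $\zeta_x^\varepsilon$ denote the sum $\zeta_x$ with each factor $m_j^3$ replaced by $m_j(m_j^2-4\varepsilon^2)$.

**Theorem B.** *For $|x|\le1$, $|\varepsilon|\le\frac14$ and $w\in\mathbb C$,*
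$$
f(x;w,\varepsilon)\,f(x;-w,-\varepsilon)=\sum_{n\ge0}(-4w^2)^n\Big[\zeta^\varepsilon_x(\{3,1\}^n)-4\varepsilon w\,\zeta^\varepsilon_x(3,\{1,3\}^n)\Big]. \tag{2}
$$

The case $\varepsilon=0$ is the factorization with which Broadhurst and Zagier evaluated $\zeta(\{3,1\}^n)$ [4, Theorem 11.1]. The new point is that the coefficient of $\varepsilon^1$ is $-4S$, so (1) gives $S(1,z)$ at once.

Sections 2 and 3 contain the whole proof of Theorem A. Besides elementary analysis and the series for $G$ above, they use only Euler's product for the sine and one instance of duality, whose proof is recalled. Section 4, which is not needed for Theorem A, treats the alternating sums of [5].

Some ingredients are borrowed. The calculation (4) below is a version with a parameter of [5, Lemma 1], and differentiating with respect to an exponent is Frobenius's method. The closest relatives of the $\varepsilon^1$ term of (2) that I know are the shuffle identities that Hirose, Murahara and Saito apply to regularized values [7, §2].

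## 2. Proof of Theorem B

Write
$$
\theta=x\frac d{dx},\qquad D=(1-x)\frac d{dx},\qquad \rho=\frac x{1-x},\qquad\text{so that }\ \theta=\rho D .
$$

**Convergence.** The $P_m$ are bounded and $P_m-P_{m-1}=O(m^{-2})$. Also $|m^2-4\varepsilon^2|\ge\frac34m^2$, and $m^{-3}l^{-1}\le m^{-2}l^{-2}$ for $m>l$. Hence a sum $\zeta_x^\varepsilon$ in (2) with $d$ entries has modulus at most $(\frac43\zeta(2))^d/d!$. So all the series converge uniformly for $|x|\le1$, $|\varepsilon|\le\frac14$ and bounded $w$, and may be differentiated termwise in the interior. The same bound shows that $S(x,z)$ is entire in $z$.

**The left side.** We have $m(m+2\varepsilon)(P_m-P_{m-1})=wP_{m-1}$ and $\sum_{m\ge0}P_mx^m=f/(1-x)$. Therefore $\theta(\theta+2\varepsilon)f=w\rho f$. For $0<x<1$ the functions
$$
p=x^{\varepsilon}f(x;w,\varepsilon),\qquad q=x^{-\varepsilon}f(x;-w,-\varepsilon)
$$
thus satisfy
$$
\theta^2p=(\varepsilon^2+w\rho)\,p,\qquad \theta^2q=(\varepsilon^2-w\rho)\,q. \tag{3}
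$$
The left side of (2) is $pq$. By (3) and the product rule,
$$
\begin{aligned}
(\theta^2-4\varepsilon^2)(pq)&=2\,(\theta p\,\theta q-\varepsilon^2pq),\\
D(\theta p\,\theta q-\varepsilon^2pq)&=w\,(p\,\theta q-q\,\theta p),\\
D(p\,\theta q-q\,\theta p)&=-2w\,pq .
\end{aligned}\tag{4}
$$
So $pq$ solves $Ly=-4w^2y$, where $L=D^2(\theta^2-4\varepsilon^2)$.

**The right side.** The operator $\theta^2-4\varepsilon^2$ multiplies $x^m$ by $m^2-4\varepsilon^2$, so it turns a leading entry 3 of $\zeta_x^\varepsilon$ into 1. The operator $D$ deletes a leading entry 1, since $D\sum_{m>l}x^m/m=x^l$. Thus $L$ deletes a leading block $3,1$, and it annihilates $1$ and $\zeta_x^\varepsilon(3)$. So the right side of (2) also solves $Ly=-4w^2y$.

**Comparison.** Both sides are power series in $x$ with constant term $1$. Their coefficients of $x$ agree, because
$$
\frac w{1+2\varepsilon}-\frac w{1-2\varepsilon}=-\frac{4\varepsilon w}{1-4\varepsilon^2}.
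$$
If their difference $y$ had a lowest nonzero term $cx^m$, then $m\ge2$, and $Ly$ would contain the nonzero term $cm(m-1)(m^2-4\varepsilon^2)x^{m-2}$. This contradicts $Ly=-4w^2y$. ∎

## 3. Proof of Theorem A

Put $w=z^2$, $u(x)=Y_1(x,z)$ and $v(x)=Y_1(x,iz)$. For $m\ge1$ the coefficient of $x^m$ in $u$ is
$$
\frac{(z)_m(-z)_m}{m!^2}=-\frac w{m^2}\prod_{j=1}^{m-1}\Big(1-\frac w{j^2}\Big).
$$
So at $\varepsilon=0$ we have $q=u$, and likewise $p=v$. By (1) and the sine product,
$$
u(1)=\frac{\sin\pi z}{\pi z},\qquad v(1)=\frac{\sinh\pi z}{\pi z},\qquad
Q:=u(1)v(1)=\prod_{m\ge1}\Big(1-\frac{z^4}{m^4}\Big)=\sum_{n\ge0}(-1)^n\zeta(\{4\}^n)z^{4n}.
$$
The Taylor series of $\sin\pi z\,\sinh\pi z$ gives the stated value of $\zeta(\{4\}^n)$.

Since $\zeta^\varepsilon_x$ is even in $\varepsilon$, Theorem B gives
$$
uv=\sum_{n\ge0}(-4z^4)^n\zeta_x(\{3,1\}^n),\qquad pq=uv-4\varepsilon S+O(\varepsilon^2). \tag{5}
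$$
By the identity theorem it suffices to treat small $z\ne0$. We may therefore assume that $u$ and $v$ have no zeros on $[0,1]$.

### Proof of (b)

By (1), the value of $pq$ at $x=1$ is
$$
\prod_{m\ge1}\Big(1-\frac{z^4+4\varepsilon mz^2}{m^2(m^2-4\varepsilon^2)}\Big).
$$
The logarithmic derivative of this product at $\varepsilon=0$ is $-4G(z)$. By (5) it also equals $-4S(1,z)/Q$. Hence
$$
S(1,z)=GQ. \tag{6}
$$
Since $G=\sum_{k\ge0}\zeta(4k+3)z^{4k+2}$, the coefficient of $z^{4n+2}$ in (6) gives (b). ∎

### A first-order equation for $S$

Suppose $y$ and $\eta$ solve the same equation $\theta^2y=\varphi y$ on $(0,1)$. Then the Wronskian $y\,\theta\eta-\eta\,\theta y$ has derivative zero, so it is a constant $C$, and $\theta(\eta/y)=C/y^2$.

Let a dot denote $\partial/\partial\varepsilon$ at $\varepsilon=0$. The coefficients in (3) involve $\varepsilon$ only through $\varepsilon^2$. Hence $\dot p$ solves the same equation as $v$, and $\dot q$ the same equation as $u$. Near $x=0$, the quotients $\dot p/v$ and $\dot q/u$ differ from $\log x$ and $-\log x$ by power series. Letting $x\to0$ therefore fixes the constants:
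$$
\theta(\dot p/v)=1/v^2,\qquad \theta(\dot q/u)=-1/u^2 .
$$
By (5), $\dot p/v+\dot q/u=-4S/(uv)$. Adding the two equations gives
$$
\theta\Big(\frac S{uv}\Big)=\frac14\Big(\frac1{u^2}-\frac1{v^2}\Big). \tag{7}
$$
We obtain (c) by evaluating (7) at $x=1$, and (a) by integrating it.

### Proof of (c)

The operator $\theta$ lowers a leading entry $k\ge2$ of $\zeta_x$ by one, and $D$ deletes a leading 1. Integrating these rules writes $\zeta(k_1,\dots,k_d)$ as the iterated integral over $[0,1]$ of the word $a^{k_1-1}b\cdots a^{k_d-1}b$, where $a=dx/x$ and $b=dx/(1-x)$. The substitution $x\mapsto1-x$ reverses a word and exchanges $a$ and $b$; this is duality [9]. It takes $(aabb)^naab$ to $abb(aabb)^n$, so
$$
\zeta(3,\{1,3\}^n)=\zeta(2,1,\{3,1\}^n).
$$

The series for $\theta(uv)$ and $\theta S$ converge uniformly on $[0,1]$, because $\zeta(2,1,\mathbf k)\le\zeta(2,1)\zeta(\mathbf k)$. By (5), duality and (6),
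$$
\theta(uv)\big|_{x=1}=\sum_{n\ge0}(-4z^4)^{n+1}\zeta(2,1,\{3,1\}^n)=-4z^2S(1,z)=-4z^2GQ. \tag{8}
$$
Now let $x\to1$ in (7), using the quotient rule, (6) and (8):
$$
\sum_{n\ge0}(-4)^nz^{4n+2}\zeta(2,\{1,3\}^n)=\theta S\big|_{x=1}
=Q\cdot\Big\{\frac{u(1)^{-2}-v(1)^{-2}}4-4z^2G^2\Big\}.
$$
Differentiating the logarithm of the sine product twice gives $u(1)^{-2}=1+2\sum_{k\ge1}(2k-1)\zeta(2k)z^{2k}$. Replacing $z$ by $iz$ gives $v(1)^{-2}$. So the expression in braces is
$$
\sum_{k\ge0}z^{4k+2}\Big\{(4k+1)\zeta(4k+2)-4\sum_{j=1}^k\zeta(4j-1)\zeta(4k-4j+3)\Big\}.
$$
Comparing coefficients of $z^{4n+2}$ gives (c). ∎

### Proof of (a)

Put $\tilde u(x)=Y_2(x,z)$ and $\tilde v(x)=Y_2(x,iz)$. Then
$$
(\theta u)(x)=-z^2\,\tilde u(1-x),\qquad (\theta\tilde u)(x)=-u(1-x). \tag{9}
$$
The first identity is termwise differentiation of the series for $u$. For the second, apply $D$ to the first, use $D\theta u=-z^2u$ from (3), and replace $x$ by $1-x$.

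Applying $D$ to the second identity and using the first gives $D\theta\tilde u=-z^2\tilde u$. So $\tilde u$ solves the same equation as $u$. As $x\to1$ we have $\theta\tilde u\to-1$. We also have $\tilde u\,\theta u\to0$, because $\tilde u=O(1-x)$ and the Taylor coefficients of $\theta u$ tend to $0$. Hence the Wronskian $u\,\theta\tilde u-\tilde u\,\theta u$ equals $-u(1)$. The same holds with $iz$ in place of $z$, so
$$
\theta(\tilde u/u)=-u(1)/u^2,\qquad \theta(\tilde v/v)=-v(1)/v^2 .
$$
Together with (7), this shows that
$$
\frac S{uv}+\frac{\tilde u}{4u(1)\,u}-\frac{\tilde v}{4v(1)\,v}
$$
is constant on $(0,1]$. By (6), its value at $x=1$ is $G$. Multiplying by $uv$ gives (a). ∎

## 4. The alternating sums

A bar over the entry $k_j$ inserts the factor $(-1)^{m_j}$ into $\zeta_x$. Put
$$
M(x,t)=\sum_{d\ge0}t^d\,\zeta_x(\underbrace{\bar1,1,\bar1,1,\dots}_{d}),\qquad
T(x,t)=1+\sum_{d\ge0}t^{d+1}\,\zeta_x(\bar1,\underbrace{\bar1,1,\bar1,1,\dots}_{d}),
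$$
$$
A(z)=\prod_{m\ge1}\Big(1+\frac{(-1)^mz}m\Big),\qquad U(s,z)=Y_1(s,z)-zY_2(s,z).
$$
The next theorem is [5, Proposition 2, Corollaries 1 and 2]. Theorems 3 and 4 of [5] restate its last two formulas as Taylor expansions in $t$.

**Theorem C.** *Let $0\le x\le1$, $s=(1+x)/2$ and $z=(1+i)t/2$. Then $M$ and $T$ are entire in $t$. Wherever the right sides are defined,*
$$
M(x,t)=\frac{U(s,-z)\,U(s,iz)}{A(-z)A(iz)},\qquad M(1,t)=A(z)A(-iz),
$$
$$
T(1,t)=\tfrac12(1+i)\,z\,A(z)A(-iz)\,\{\pi\csc\pi z-i\pi\operatorname{csch}\pi z+4G(z)\}.
$$

The proof in [5] uses a hypergeometric evaluation at $\frac12$, a $4\times4$ Wronskian, a $4\times4$ linear system and the connection formulas. None of these is needed. Step 1 below is the differential form of a known shuffle factorization; see [6], and the remark in [5] crediting Broadhurst with an iterated-integral proof of the formula for $M(1,t)$.

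**Proof.** Identities (8) and (9) hold for all $z$ by analytic continuation. Until Step 3 we take $|x|<1$, where $M$ and $T$ are dominated by $\sum_d|t|^d\zeta_{|x|}(\{1\}^d)=(1-|x|)^{-|t|}$.

*Step 1: factorization.* Let $\delta=-(1+x)\,d/dx=-s\,d/ds$. Summing a geometric series gives $\delta\zeta_x(\bar1,\mathbf k)=\zeta_{-x}(\mathbf k)$. Therefore
$$
\delta M=tT,\qquad \delta^2M(x,t)=t^2M(-x,t),\qquad M=1-tx+O(x^2).
$$

Let $R_m$ be the $m$-th partial product of $A(z)$, and form the telescoping series
$$
g_z(x)=1+\sum_{m\ge1}(R_m-R_{m-1})x^m=(1-x)\sum_{m\ge0}R_mx^m .
$$
As $x\to1^-$, it tends to $A(z)$ locally uniformly in $z$. From $m(R_m-R_{m-1})=(-1)^mzR_{m-1}$ we get
$$
\delta g_z(x)=z\,g_z(-x),\qquad\text{and hence}\qquad \delta^2g_z=-z^2\,\frac{1+x}{1-x}\,g_z. \tag{10}
$$
Let $y=g_zg_{-iz}$. The two second-derivative terms in $\delta^2y$ cancel by (10), so
$$
\delta^2y(x)=-2iz^2\,y(-x)=t^2y(-x),\qquad y=1-tx+O(x^2).
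$$
The lowest-term argument of Section 2 gives $M=g_zg_{-iz}$.

*Step 2: the factors.* By (9), $s\,\partial_sU(s,z)=zU(1-s,z)$. So $U(s,-z)$, as a function of $x$, satisfies the first equation in (10). That equation determines a power series from its constant term. Hence $U(s,-z)=U(\frac12,-z)\,g_z(x)$. Letting $x\to1$ gives
$$
U(\tfrac12,-z)\,A(z)=u(1)=A(z)A(-z).
$$
Thus $U(\frac12,-z)=A(-z)$, and the first formula of the theorem follows for $x<1$.

*Step 3: the limit $x\to1$.* By Step 1, $M(x,t)\to A(z)A(-iz)$. Next, evaluate $u,v,\tilde u,\tilde v$ at $s$. By (8) and the limits used in the proof of (a),
$$
tA(-z)A(iz)\,T(x,t)=-s\frac d{ds}\big[(u+z\tilde u)(v-iz\tilde v)\big]\ \longrightarrow\ 4z^2GQ+z\,v(1)-iz\,u(1).
$$
This limit equals $z^2Q\{4G+\pi\csc\pi z-i\pi\operatorname{csch}\pi z\}$. Since $Q=A(z)A(-z)A(iz)A(-iz)$, the limit of $T(x,t)$ is the expression in the theorem.

It remains to identify these limits with the series at $x=1$. Both limits are locally uniform in $t$ off a discrete set, and hence everywhere by the maximum principle. So they are entire, and their Taylor coefficients are the limits of those of $M(x,t)$ and $T(x,t)$. Each series $\zeta(\bar1,\dots)$ with $d$ entries has the form $\sum_m(-1)^mc_m$, where $c_m\to0$ and $c_{m+1}-c_m=O(m^{-2}\log^dm)$, so it converges. By Abel's theorem, the limits are $M(1,t)$ and $T(1,t)$. ∎
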